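# The Dirac series of $F_{4(-20)}$ and $E_{6(-26)}$ without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Dong and Yang classified by computer the irreducible unitary representations with non-zero Dirac cohomology of four exceptional groups. We prove their theorems for $F_{4(-20)}$ and $E_{6(-26)}$ by hand and at full strength. We also prove by hand that $F_{4(4)}$ has a unitary representation with non-zero Dirac cohomology and zero Dirac index. We do not reprove their classifications for $F_{4(4)}$ and $E_{6(6)}$.

## 1. Known results and what is new

The *Dirac series* of $G$ is the set of irreducible unitary modules $\pi$ with non-zero Dirac cohomology $H_D(\pi)$. We prove the following results, which are Theorems A and B and Example 6.3 of [DDY].

**Theorem 1.** *For $\mathrm{FII}=F_{4(-20)}$ and $\mathrm{EIV}=E_{6(-26)}$, the Dirac series is listed without repetition in §3. It consists of two fully supported representations, whose spin-lowest $K$-types are u-small, together with ten strings for FII and nine for EIV. Every member has exactly one spin-lowest $K$-type, and it has multiplicity one.*

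**Theorem 2.** *The group $F_{4(4)}$ has an irreducible unitary module with $H_D^+\cong H_D^-\ne0$. Thus Conjecture 10.3 of [H] is false.*

**Earlier proofs.** The proof in [DDY] uses Dong's finiteness theorem [D]. It examines 38,090 infinitesimal characters for FII and 105,003 for EIV, relying on the software `atlas`. The FPP theorem of Davis and Mason-Brown [DM], proved with mixed Hodge modules, now shortens this search greatly. Together with [DW, Lemma 2.2] it gives the u-smallness assertions. It does not decide unitarity or Dirac cohomology for the remaining candidates.

For the module in Theorem 2, Dong and Wong [DW] computed the Dirac index by hand, but the non-vanishing of $H_D$ came from [DDY]. Zhao [Z] found further counterexamples among minimal representations.

**What is new.** One lemma on $A_{\mathfrak q}(\lambda)$ constructs all the representations and finds their spin-lowest $K$-types. Exhaustion is a short calculation in real rank one. We use no computer, no result of [DDY], [D] or [DM], and not the unitary dual of FII determined in [BB].

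**What is not proved.** Theorems C and D of [DDY], the classifications for $F_{4(4)}$ and $E_{6(6)}$, are not proved here. The simplification covers two of the four classifications and the counterexample.

**Borrowed ideas.** Testing the Dirac inequality on lowest $K$-types is classical; see [BB]. The weight argument in §4 adapts [VZ] and [HKP]. That scattered representations arise by continuing strings to negative parameters was observed in [DDY], where it is credited to Wong and a referee.

## 2. Standard facts and a lemma

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition, and let $\mathfrak t\subset\mathfrak k$ be a Cartan subalgebra. Fix $\Delta^+=\Delta^+(\mathfrak g,\mathfrak t)$, with half-sums $\rho=\rho_c+\rho_n$. Write $E_\mu$ for the $\mathfrak k$-module of highest weight $\mu$, and $\{x\}$ for the $K$-dominant $W_K$-conjugate of $x$. Every group to which we apply (F1) has $-1\in W_K$.

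**(F1) Dirac operators** [HP, PRV]. The spin module $S$ is a multiple of $\bigoplus_\Psi E_{\rho_n(\Psi)}$, where $\Psi$ runs over the positive systems containing $\Delta^+(\mathfrak k)$.

Let $\pi$ be irreducible and unitary. If $E_\gamma\subset H_D(\pi)$, then $\pi$ has infinitesimal character $\gamma+\rho_c$. If $\pi$ has real infinitesimal character $\Lambda$, then $H_D(\pi)$ is the sum of the $E_\gamma\subset\pi\otimes S$ with $|\gamma+\rho_c|=|\Lambda|$, and every $K$-type $\mu$ of $\pi$ satisfies
$$|\{\mu-\rho_n(\Psi)\}+\rho_c|\ge|\Lambda|.\tag{1}$$
We say that $\mu$ *contributes* if equality holds for some $\Psi$. Then $E_{\{\mu-\rho_n(\Psi)\}}\subset E_\mu\otimes S$ lies in $H_D(\pi)$. One has $H_D(\pi)\neq0$ exactly when some $K$-type contributes, and the contributing $K$-types are then the spin-lowest ones.

**(F2) Cohomological induction** [KV]. Let $\mathfrak q=\mathfrak l+\mathfrak u$ be a $\theta$-stable parabolic subalgebra compatible with $\Delta^+$, and let $\lambda\in\mathfrak t^*$ be a unitary character of $L$. The module $A=A_{\mathfrak q}(\lambda)$ has infinitesimal character $\lambda+\rho$. It is unitary if $\lambda+\rho(\mathfrak u)$ is dominant (the *weakly fair* range). If $\lambda+\rho$ is dominant (the *weakly good* range), it is weakly fair, and it is irreducible or zero.

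Put $\mu_0=\lambda+2\rho(\mathfrak u\cap\mathfrak p)$. By the duality theorem [HMSW, O], $A$ is the space of sections of a twisted $\mathcal D$-module supported on $Y=K_{\mathbb C}/(\bar Q\cap K_{\mathbb C})\subset G_{\mathbb C}/\bar Q$. Filtering by normal degree gives $K$-modules $A_0\subset A_1\subset\cdots$ with union $A$ and
$$A_0=\Gamma(Y,\mathcal L),\qquad A_m/A_{m-1}\hookrightarrow\Gamma(Y,\mathcal L\otimes\operatorname{Sym}^m\mathcal N).$$
Here the line bundle $\mathcal L$ has fibre $\mathbb C_{\mu_0}$, and the normal bundle $\mathcal N$ has fibre $\mathfrak p/(\mathfrak p\cap\bar{\mathfrak q})\cong\mathfrak u\cap\mathfrak p$. An element of $\mathfrak p$ acts on $\operatorname{gr}A$ by multiplication by its normal vector field.

**Lemma 3.** *Suppose $\lambda$ is weakly fair and $\mu_0$ is $K$-dominant. Then $E_{\mu_0}$ occurs once in $A$ and generates an irreducible unitary submodule $\pi(\mathfrak q,\lambda)$. Moreover:*

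*(a) The multiplicity of $E_\mu$ in $A$ is at most that of the $(L\cap K)$-type $\mu-\mu_0$ in $\operatorname{Sym}(\mathfrak u\cap\mathfrak p)$.*

*(b) The only lowest $K$-type of $A$ is $\mu_0$.*

*(c) If $\beta$ is an extremal weight of $\mathfrak p$ occurring in $\mathfrak u\cap\mathfrak p$, $m\ge0$, and $\mu_0+m\beta$ is $K$-dominant, then $E_{\mu_0+m\beta}$ occurs in $\pi(\mathfrak q,\lambda)$.*

*Proof.* Borel–Weil gives $A_0=E_{\mu_0}$. Applied to a composition series of $\mathcal L\otimes\operatorname{Sym}^m\mathcal N$, it gives (a). A $K$-type of multiplicity one in an admissible unitary module generates an irreducible submodule.

By (a), any other $K$-type is $\mu_0+\delta$, where $\delta\ne0$ is an $(L\cap K)$-dominant sum of weights of $\mathfrak u$. Then
$$|\mu_0+\delta+2\rho_c|^2-|\mu_0+2\rho_c|^2=|\delta|^2+2(\delta,\lambda+2\rho(\mathfrak u))+4(\delta,\rho(\mathfrak l\cap\mathfrak k))>0.$$
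This proves (b).

For (c), let $X_\beta\in\mathfrak p$ have weight $\beta$. When $\mu$ and $\mu+\beta$ are $K$-dominant, $\mathfrak p\otimes E_\mu$ contains a highest weight vector $X_\beta\otimes v_\mu+\cdots$, where the omitted first factors have weights other than $\beta$ [PRV]. Iterating gives a highest weight vector $X_\beta^{\otimes m}\otimes v_{\mu_0}+\cdots$ in $\mathfrak p^{\otimes m}\otimes A_0$. Map it to $A_m/A_{m-1}$ and evaluate at the base point of $Y$. The coefficient of $X_\beta^m$ is non-zero, so its image in $\pi(\mathfrak q,\lambda)$ is non-zero. ∎

## 3. The list

For both FII and EIV, $\Delta(\mathfrak g,\mathfrak t)$ has type $F_4$. Let $W$ be its Weyl group, and take simple roots
$$\alpha_1=\tfrac12(1,-1,-1,-1),\quad\alpha_2=e_4,\quad\alpha_3=e_3-e_4,\quad\alpha_4=e_2-e_3,$$
with reflections $s_i$. The Dynkin labels of $x$ are
$$[d,c,b,a]=[x_1-x_2-x_3-x_4,\ 2x_4,\ x_3-x_4,\ x_2-x_3].$$

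**EIV.** Here $K=F_4$, and the non-zero weights of $\mathfrak p$ are the short roots. We have $\rho_c=[1,1,1,1]$ and $\rho_n=[1,1,0,0]$. The only $\Psi$ is $\Delta^+$.

**FII.** Here $K=\mathrm{Spin}(9)$. We take $\sum n_i\alpha_i$ to be noncompact when $n_1+n_2$ is odd. Then $\rho_c=[1,0,1,1]$ and $\rho_n=[0,1,0,0]$. The usual $B_4$ coordinates of $x$ are
$$\hat x=\tfrac12(x_1+x_2+x_3+x_4,\ x_1+x_2-x_3-x_4,\ x_1-x_2+x_3-x_4,\ x_1-x_2-x_3+x_4),$$
and its $B_4$ labels are $\langle b+c,a,b,c+d\rangle$. In these coordinates $\hat\rho_c=\frac12(7,5,3,1)$, and $\{\cdot\}$ sorts absolute values. The three systems $\Psi=\Delta^+,s_1\Delta^+,s_2\Delta^+$ have $\rho_n(\Psi)=\rho_n,\ \rho_n-\alpha_1,\ \rho_n-\alpha_2$. Their $B_4$ coordinates are
$$\tfrac12(3,1,1,1),\qquad(2,0,0,0),\qquad(1,1,1,0).\tag{2}$$

Call $\Lambda=[d,c,b,a]\in\mathbb Z_{\ge0}^4$ *admissible* if $\Lambda-\rho_c$ is $K$-dominant. This means $a,b,c+d\ge1$ for FII, and $a,b,c,d\ge1$ for EIV.

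By (F1), the dominant infinitesimal character of a member of the Dirac series is admissible. For FII this uses that all long roots are compact and that every subsystem of type $A_2$ contains a compact root.

For $I\subset\{1,2,3,4\}$, let $\mathfrak q_I$ be the standard $\theta$-stable parabolic whose Levi factor has simple roots $\alpha_i$, $i\in I$. Let $2\rho_n^I$ be the sum of the positive weights of $\mathfrak l\cap\mathfrak p$. To an integral $\zeta=[d,c,b,a]$ *whose labels on $I$ equal those of $\rho$*, we attach $\pi(\mathfrak q_I,\zeta-\rho)$. Here
$$\mu_0=\zeta-\rho_c+\rho_n-2\rho_n^I.\tag{3}$$
The columns "#" below give the numbers of the corresponding entries in [DDY].

**Ordinary rows.** Here $\Lambda=\zeta$ is admissible, and the spin-lowest $K$-type will be $\mu_0$.

| $I$ | $\mu_0$ for FII | # | $\mu_0$ for EIV | # |
|---|---|---|---|---|
| $\emptyset$ | $\langle b+c,a-1,b-1,c+d\rangle$ | 0 | $[d,c,b-1,a-1]$ | 0 |
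| 1 | $\langle b+c+1,a-1,b-1,c\rangle$ | 3 | $[0,c+1,b-1,a-1]$ | 2 |
| 2 | $\langle b,a-1,b,d\rangle$ | 4 | $[d+1,0,b,a-1]$ | 1 |
| 12 | $\langle b+1,a-1,b,0\rangle$ | 5 | $[0,0,b+1,a-1]$ | 9 |
| 23 | $\langle0,a,0,d+1\rangle$ | 6 | $[d+2,0,0,a]$ | 3 |
| 234 | $\langle0,0,0,d+2\rangle$ | 8 | $[d+3,0,0,0]$ | 7 |
| 123 | $\langle0,a+1,0,0\rangle$ | 9 | $[0,0,0,a+2]$ | 22 |
| 1234 | $0$ | 14 | $0$ | 44 |

FII has two more ordinary rows. They use the Borel subalgebra of $s_i\Delta^+$ and $\zeta=s_i\Lambda$, where $\Lambda=[d,c,b,a]$ is admissible and $\zeta-\rho_c$ is $K$-dominant:

- $i=2$, $d\ge1$: $\mu_0=\langle b-1,a-1,b+c,d-1\rangle$ (#1).
- $i=1$, $c\ge1$: $\mu_0=\langle b+c+d+1,a-1,b-1,c-1\rangle$ (#2).

**Shifted rows.** Here $\zeta$ has $d=-1$ and its other labels positive. The dominant infinitesimal character is $\Lambda=s_1\zeta=\zeta+\alpha_1$. The first table still gives $\mu_0$, and it is $K$-dominant. The spin-lowest $K$-type will be $\mu_1=\mu_0+\beta$.

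| $G$ | $I$ | $\Lambda$ | $2\beta$ | $\mu_1$ | # |
|---|---|---|---|---|---|
| FII | 23 | $[1,0,1,a]$ | $(1,-1,1,1)$ | $\langle1,a-1,0,1\rangle$ | 7 |
| FII | 234 | $[1,0,1,1]$ | $(1,1,1,-1)$ | $\langle0,0,1,0\rangle$ | 10 |
| EIV | 2 | $[1,1,b,a]$ | $(1,-1,-1,1)$ | $[1,1,b-1,a-1]$ | 9 |
| EIV | 23 | $[1,1,1,a]$ | $(1,-1,1,1)$ | $[1,1,0,a-1]$ | 13 |
| EIV | 234 | $[1,1,1,1]$ | $(1,1,1,1)$ | $[1,1,0,0]$ | 19 |

The *strings* are the rows with a free parameter. There are ten for FII and nine for EIV.

## 4. The listed modules and their spin-lowest $K$-types

Ordinary rows are weakly good. In a shifted row, $\lambda+\rho(\mathfrak u)$ is obtained by setting the last $|I|$ Euclidean coordinates of $\zeta$ to zero. Those coordinates sum to at least $1$, so the result is dominant. Hence Lemma 3 applies to every row.

For the two extra rows of FII, replace $\Delta^+$ by $s_i\Delta^+$ in Steps 1 and 2.

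**Step 1: in an ordinary row, $\mu_0$ contributes.** Let $\Psi'=\Delta(\mathfrak u)\cup-\Delta^+(\mathfrak l)$. By (3), $\mu_0-\rho_n(\Psi')=\zeta-\rho_c$. The longest element $w$ of $W_{L\cap K}$ fixes $\mu_0$, and $w\Psi'$ contains $\Delta^+(\mathfrak k)$. So in every row
$$\{\mu_0-\rho_n(w\Psi')\}=\{\zeta-\rho_c\}.\tag{4}$$
In an ordinary row $\zeta-\rho_c$ is $K$-dominant, so (1) is an equality.

**Step 2: the possible contributors.** Suppose $\mu$ contributes $E_\gamma$. Then $\gamma=\mu+\omega$ for a weight $\omega$ of $S$, and (3) gives
$$(\Lambda-\gamma-\rho_c)+(\mu-\mu_0)+(\omega+\rho_n)=\Lambda-\zeta+2\rho_n^I.$$
Each bracket is a sum of positive roots. For the first this holds because $\gamma+\rho_c\in W\Lambda$. The second is a sum of weights of $\mathfrak u\cap\mathfrak p$, each involving a simple root outside $I$.

Compare the coefficients of the simple roots outside $I$. In an ordinary row we get $\mu=\mu_0$. In a shifted row, either $\mu=\mu_0$, or $\mu-\mu_0$ is a weight of $\mathfrak p$ congruent to $\alpha_1$ modulo the roots in $I$.

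The latter weights come from $\alpha_1$ by changing signs among its last $|I|$ coordinates, an even number of them for FII. They form one $W_{L\cap K}$-orbit, whose dominant member is the listed $\beta$. By Lemma 3(a), in this case $\mu=\mu_1$, with multiplicity at most one.

**Step 3: in a shifted row, exactly $\mu_1$ contributes.** It occurs by Lemma 3(c). The difference $\mu_1-(\Lambda-\rho_c)$ is $\rho_n-\alpha_2$ for #10 and $\rho_n$ in the other four rows. So $\mu_1$ contributes.

The only $K$-dominant, $K$-regular element of $W\Lambda$ is $\Lambda$. Indeed, for FII we have $s_2\Lambda=\Lambda$, and $s_1\Lambda$ is $K$-singular. So if $\mu_0$ contributed, we would have $\{\mu_0-\rho_n(\Psi)\}=\Lambda-\rho_c$ for some $\Psi$.

For EIV this contradicts (4), since $|\zeta-\rho_c|^2=|\Lambda-\rho_c|^2+1$. For FII, the $B_4$ coordinates of the pair $(\mu_0,\Lambda-\rho_c)$ are
$$\big((a,a,0,0),\,(a-1,a-1,0,0)\big)\quad\text{or}\quad\big(\tfrac12(1,1,1,1),\,0\big),$$
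and none of the three vectors (2) works.

**Step 4: there are no repetitions.** Fix $\Lambda$ and write the lowest $K$-type as $\Lambda-\rho_c+\rho_n-\eta$. Then:

- in the first table, $\eta=2\rho_n^I$, which has support $I$ and equals $\alpha_i$ when $I=\{i\}$;
- in the extra rows, $\eta=m\alpha_i$ with $m\ge2$;
- in the shifted rows, $\eta=2\rho_n^I+\alpha_1$.

A shifted row has $\alpha_1$-coefficient $1$, whereas the ordinary row with the same support has coefficient at least $2$. So these vectors are distinct.

## 5. Exhaustion

### 5.1 Langlands parameters

We use the Langlands classification in Vogan's form [V, Chapters 5–6; Kn, Chapters XV–XVI]. A minimal parabolic $MAN$ has $M=\mathrm{Spin}(7)$ for FII and $M=\mathrm{Spin}(8)$ for EIV. Only FII has discrete series.

Every other irreducible module is a constituent of a principal series $X(\ell,\nu)$ containing one of its lowest $K$-types. Here $\ell$ is the infinitesimal character of the $M$-type. The lowest $K$-types have multiplicity one, and each determines $\ell$ up to the restricted Weyl group. For regular real $\nu$, they all lie in the Langlands quotient. For real $\nu$, a Hermitian module has $(\ell,\nu)$ conjugate to $(\ell,-\nu)$.

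Let $\pi$ belong to the Dirac series, so that $\nu$ is real. The discrete series of FII lie in its three rows with $I=\emptyset$, so we exclude them.

For FII, take $e_4$ as the real root. Then $\ell=(\ell_1,\ell_2,\ell_3,0)$ and $\nu=te_4$, with $t\ge0$.

For EIV, write the roots of $E_6$ as $\pm e_i\pm e_j$ for $i<j\le5$, together with $\frac12(\pm e_1\pm\dots\pm e_5\pm\sqrt3e_6)$ with a fixed parity of signs. The space $\mathfrak a^*$ is spanned by $e_5,e_6$, and the restricted Weyl group is $S_3$.

If $\nu\ne0$, an element of $S_3$ negating $\nu$ is a reflection. We may therefore take $\nu=te_5$ with $t>0$. The reflection is then $s_{e_4+e_5}s_{e_4-e_5}$. It must fix $\ell$, so $\ell_4=0$ and the $\ell_i$ are integers.

In both groups it follows that:

> $(*)$ A member of the Dirac series is determined by one lowest $K$-type and the length of its infinitesimal character.

Indeed, these determine $\ell$ and $|\nu|$, and all reflections in the stabilizer of $\ell$ are conjugate within that stabilizer.

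Let $\ell^+$ be the $W$-dominant conjugate of $\ell$. For EIV the lowest $K$-type is $\ell^++\rho_n-\rho_c$. So the case $\nu=0$ for EIV is the row $I=\emptyset$.

In all remaining cases the infinitesimal character is $(\ell_1,\ell_2,\ell_3,t)\in\mathfrak t^*$, where $\ell_1>\ell_2>\ell_3>0$. (For EIV, reflect in $e_4-e_5$.) Admissibility gives
$$t-\ell_i\in\mathbb Z\setminus\{0\}\qquad(i=1,2,3).\tag{5}$$
Put $n=\ell_1-\ell_2-\ell_3$. We compute $\ell^+$ and define a root $\alpha$ by
$$\ell^+=[n,0,\ell_3,\ell_2-\ell_3],\quad\alpha=\alpha_2\qquad(n\ge0),$$
$$\ell^+=[0,-n,\ell_1-\ell_2,\ell_2-\ell_3],\quad\alpha=\alpha_1\qquad(n<0).$$
In the second case, reflection in the compact root $\alpha_1+\alpha_2$ carries $(\ell,e_4)$ to $(\ell^+,-\alpha_1)$. A lowest $K$-type of $X(\ell,\nu)$ is
$$\mu=\ell^++\rho_n-\rho_c-\begin{cases}0,&\ell_i\in\mathbb Z,\\ \alpha/2,&\ell_i\notin\mathbb Z.\end{cases}\tag{6}$$
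There is a second one, $\mu-\alpha$, exactly when $G=\mathrm{FII}$, $\ell_i\in\mathbb Z$ and $n\ne0$.

This is Vogan's formula $\ell^++\rho(\mathfrak u\cap\mathfrak p)-\rho(\mathfrak u\cap\mathfrak k)+(\text{fine weight})$ for the parabolic defined by $\ell^+$. For FII with $n\neq0$, the Levi factor has type $SL(2,\mathbb R)$, and the fine weight is $0$ or $\pm\alpha/2$ as integrality dictates. Otherwise it has type $SU(2,1)$ or complex type. Its compact and noncompact half-sums then agree, and the fine weight is $0$.

By $(*)$, it suffices to find a row whose $\mu_0$ is a lowest $K$-type of $\pi$ and which has $|\zeta|^2=|\ell|^2+t^2$.

### 5.2 The group FII

If $t=0$, admissibility gives $\ell_i\in\mathbb Z$ and $n\ne0$. The weights $\mu$ and $\mu-\alpha$ are then the $\mu_0$ of the rows $I=\emptyset$ for $\Delta^+$ and $s_\alpha\Delta^+$.

Now let $t>0$, so that $\pi$ contains $\mu$. There are four cases.

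**(i) $\ell_i\in\mathbb Z$ and $n\ne0$.** The weight $\mu-\rho_n=\ell^+-\rho_c$ is $K$-dominant. So (1) gives $t=0$, a contradiction.

**(ii) $\ell_i\notin\mathbb Z$ and $\ell_3>\frac12$.** The weight $\zeta=\ell^++\alpha/2$ is admissible, and $\mu-(\rho_n-\alpha)=\zeta-\rho_c$. So (1) and (5) give $t=\frac12$. By (3), this is row 1 or row 2.

**(iii) $n=0$.** Here $\ell_i\in\mathbb Z$ and $\hat\mu=(\ell_1-2,\ell_2-2,\ell_3-1,0)$. We apply (1) with the vector $(2,0,0,0)$ of (2).

**(iv) $\ell_3=\frac12$.** Write $\ell=(p+\frac52,q+\frac32,\frac12,0)$ with integers $p\ge q\ge0$. Then $\hat\mu=(u,u,v,v)$, where $u=\frac{p+q}2$ and $v=\frac{p-q}2$. We apply (1) with $(1,1,1,0)$.

The results for (iii) and (iv) follow. The last column also uses (5).

| Case | $\{\mu-\rho_n(\Psi)\}$ in $B_4$ coordinates | $t^2\le$ | possible $t$ |
|---|---|---|---|
| (iii) $\ell_3\ge2$ | $(\ell_1-4,\ell_2-2,\ell_3-1,0)$ | $1$ | $1$ |
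| (iii) $\ell_3=1$, $\ell_2\ge3$ | $(\ell_2-2,\ell_2-3,0,0)$ | $3$ | none |
| (iii) $\ell=(3,2,1,0)$ | $(1,0,0,0)$ | $15$ | none |
| (iv) $q\ge1$, $p\ge q+2$ | $(u-1,u-1,v,v-1)$ | $9/4$ | $3/2$ |
| (iv) $q\ge1$, $p=q+1$ | $(u-1,u-1,\frac12,\frac12)$ | $13/4$ | $3/2$ |
| (iv) $p=q\ge2$ | $(q-1,q-1,1,0)$ | $25/4$ | $3/2,\ 5/2$ |
| (iv) $p=q=1$ | $(1,0,0,0)$ | $41/4$ | $3/2$ |
| (iv) $q=0$, $p\ge2$ | $(v,v-1,v-1,v-1)$ | $25/4$ | $5/2$ |
| (iv) $q=0$, $p=1$ | $\frac12(1,1,1,1)$ | $61/4$ | $5/2$ |

Each survivor is in the list:

- $t=1$: row 12, with $\zeta=[1,1,\ell_3-1,\ell_2-\ell_3]$.
- $t=\frac32$: row 23, with $\zeta=[p-q-1,1,1,q]$, shifted when $p=q$.
- $t=\frac52$ and $p=q\ge2$: row 123, with $\zeta=[1,1,1,q-1]$.
- $t=\frac52$ and $q=0$: row 234, with $\zeta=[p-2,1,1,1]$, shifted when $p=1$.

There remains the spherical case $p=q=0$. By Kostant [Ko], the spherical module is unitary exactly when $t\le\frac52$ or $t=\frac{11}2$. Condition (5) leaves only $t=\frac{11}2$, the trivial representation.

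### 5.3 The group EIV

Here $t$ is a positive integer, and $(\ell_1,\ell_2,\ell_3,t)$ is regular.

**Suppose $\ell_1+\ell_2+\ell_3+t$ is even.** The infinitesimal character is then regular and integral for $E_6$. Salamanca-Riba's theorem [SR] says that an irreducible unitary module with such an infinitesimal character is an $A_{\mathfrak q}(\lambda)$ in the good range.

Since $W_K=W$, we may take $\mathfrak q=\mathfrak q_I$. Deleting from $I$ any connected component contained in $\{3,4\}$ changes neither $\zeta$ nor $\mu_0$. What remains is one of the eight ordinary rows.

**Suppose the sum is odd.** The roots $\frac12(\pm e_1\pm\cdots\pm\sqrt3e_6)$ are then non-integral on $(\ell,\nu)$.

Factor the long intertwining operator into three rank-one operators, each induced from a Levi subgroup $\mathrm{Spin}(9,1)\times\mathbb R_{>0}$. The middle one belongs to the highest restricted root $e_5$. A principal series of $\mathrm{Spin}(9,1)$ with no integral complex root is irreducible [SV, Theorem 1.1]. So the outer two operators are isomorphisms.

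Therefore $\pi\cong\operatorname{Ind}_P^G(J\otimes1)$, where $P$ is a maximal parabolic and $J$ is the Langlands quotient of $\mathrm{Spin}(9,1)$ with parameter $(\ell,te_5)$. The module $J$ is Hermitian, and an indefinite form induces an indefinite form. Hence $J$ is unitary.

The lowest $\mathrm{Spin}(9)$-type of $J$ is $\sigma=\ell-(3,2,1,0)$. Let $k\ge1$ be its number of zero coordinates, so that $\ell$ ends in $k-1,\dots,1,0$. Put
$$\zeta=\{\sigma-\tfrac12(1,1,1,1)\}+\tfrac12(7,5,3,1),$$
where the braces refer to this $\mathrm{Spin}(9)$. Then $\zeta$ is $\ell$ with that final segment replaced by $k,\dots,2,1$.

Inequality (1) for $J$ gives $t\le k$, and (5) gives $t\ge k$. Thus $t=k$, and $\zeta$ is a permutation of $(\ell_1,\ell_2,\ell_3,t)$. Since $(4,3,2,1)$ is singular, $k\le3$.

Now $\zeta=[d,2,b,a]$, where $a,b\ge1$ and $d=n-k$. Its labels agree with those of $\rho$ on $I=\{2,\dots,k+1\}$. Regularity excludes $d=0$ and $d=-2$.

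- If $d\ge-1$, then $(I,\zeta)$ is an ordinary or shifted row. Since $n\geq0$, we have $\mu_0=\sigma=\mu$.
- If $d\le-3$, then $k=1$, because $d=\ell_1-\ell_2-3\geq-2$ for $k=2$ and $d=\ell_1-6\geq-2$ for $k=3$. So $n\le-2$. Row 1 with parameter $\ell^++\alpha_1=[2,-n-1,\ell_1-\ell_2,\ell_2-\ell_3]$ has the required length and lowest $K$-type.

This completes the exhaustion.

### 5.4 Supports and u-smallness

An ordinary row with $I\ne1234$ is induced in the weakly good range from a proper Levi subgroup, so it is not fully supported. Ordinary row 1234 is the trivial representation, which is fully supported.

In §§5.2–5.3, a shifted row arises with $\zeta$ a permutation of $(\ell_1,\ell_2,\ell_3,t)$ having $t$ in position $j=5-|I|$. Passing to the dominant weight $s_1\zeta$ shows that the twisted involution of its $K_{\mathbb C}$-orbit is the reflection in $s_1e_j=e_j+\alpha_1$. For EIV, we view $W$ inside $W(E_6)$ here.

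This root has support $I\cup\{1\}$. For FII it is determined only up to $s_2$, which does not change that support. So a shifted row is fully supported exactly when $I=234$.

The spin-lowest $K$-types of the two fully supported modules are $0$ and some $\rho_n(\Psi)$. Both have the form $\sum b_\beta\beta$, over the weights of $\mathfrak p$, with $b_\beta\in\{0,\frac12\}$. They are therefore u-small by definition. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

For $F_{4(4)}$, the algebra $\mathfrak k$ has type $C_3\times A_1$. Write weights as $(x_1,x_2,x_3\,|\,y)$, so that $\rho_c=(3,2,1|1)$. The weights of $\mathfrak p$ are $(\pm1,\pm1,\pm1|\pm1)$, which are extremal, and $(\pm e_i|\pm1)$. The twelve weights $\rho_n(\Psi)$ are
$$\begin{gathered}(0,0,0|7),\ (1,1,1|6),\ (2,2,0|5),\ (4,2,2|1),\ (3,3,3|0),\ (5,1,1|0),\\(3,2,0|4),\ (3,3,0|3),\ (4,1,1|3),\ (4,2,1|2),\ (5,0,0|2),\ (5,1,0|1).\end{gathered}$$

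As in [DW], let $\mathfrak q$ be defined by the long noncompact root $h=(1,1,1|1)$, and take $\lambda=-3h$. Then $\mathfrak l$ has type $C_3$, $\rho(\mathfrak u)=4h$, and $2\rho(\mathfrak u\cap\mathfrak p)=(4,4,4|6)$. So $\lambda$ is weakly fair and $\mu_0=(1,1,1|3)$.

Let $\pi=\pi(\mathfrak q,\lambda)$. Its infinitesimal character has squared length $|h|^2+|\rho(\mathfrak l)|^2=4+14=18$. The only $K$-dominant integral $\gamma$ with $|\gamma+\rho_c|^2=18$ is $\gamma=(0,0,0|1)$. Hence a $K$-type $\mu$ of $\pi$ contributes exactly when $\mu=\rho_n(\Psi)\pm\gamma$, and each copy then contributes one $E_\gamma$.

The $(L\cap K)$-module $\mathfrak u\cap\mathfrak p$ is the sum of the characters $h$ and $h'=(1,1,1|-1)$ and the module $\mathbb C_h\otimes\operatorname{Sym}^2(\mathbb C^3)^*$. Recall that $\operatorname{Sym}(\operatorname{Sym}^2\mathbb C^3)$ is multiplicity-free, with the even partitions as highest weights. By Lemma 3(a), the multiplicity of $\mu$ is at most the number of expressions
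$$\mu=\mu_0+ih+jh'+(k-2n_3,\ k-2n_2,\ k-2n_1\,|\,k),$$
where $i,j\ge0$, $n_1\ge n_2\ge n_3\ge0$ and $k=n_1+n_2+n_3$.

In particular $x_1\equiv x_2\equiv x_3\pmod 2$, which discards the second line of the list. Also
$$x_1+x_2+x_3=3+3i+3j+k,\qquad y=3+i-j+k.$$
The first line gives just two solutions:

- $\mu=(2,2,0|4)$, with $(i,j,k)=(0,0,1)$;
- $\mu=(3,3,3|1)$, with $(i,j,k)=(0,2,0)$.

These equal $\mu_0+(1,1,-1|1)$ and $\mu_0+2h'$. By Lemma 3(c), both occur in $\pi$, and so each occurs exactly once.

They pair with $E_{(2,2,0|5)}$ and $E_{(3,3,3|0)}$ in $S$. A weight of $S$ is $(0,0,0|7)$ minus a sum of $r$ distinct noncompact roots with last coordinate $1$, and the half-spin modules correspond to the parity of $r$. Here $r=2$ and $r=7$. Thus $H_D^+(\pi)\cong H_D^-(\pi)\cong E_\gamma$. ∎
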